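\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=3.1cm]{geometry}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\capdim}{capdim}
\DeclareMathOperator{\dep}{dep}
\newcommand{\CC}{\mathcal C(\Sigma)}
\newcommand{\EL}{\mathcal{EL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{definition}[thm]{Definition}

\title{Word frequencies and the asymptotic dimension of the curve complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Bestvina--Bromberg bounds on the capacity
dimension of the ending lamination space and the asymptotic dimension of
the curve complex. The proof counts subwords of simple closed curves and
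does not use train tracks.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sigma$ be a connected orientable surface of genus $g$ with $p$
punctures. We assume that $3g+p\geq 5$, so that the curve complex $\CC$ has
edges. Masur and Minsky \cite{MM} proved that $\CC$ is hyperbolic. Bell and
Fujiwara \cite{BF} proved that its asymptotic dimension is finite, which is
an ingredient in the same statement for mapping class groups \cite{BBF}.
Webb \cite{webb} turned their argument into an exponential bound.

The inequality $\asdim X\leq n$ means that, for each $r$, the space $X$ is a
union of sets of uniformly bounded diameter, no more than $n+1$ of which meet
any one ball of radius $r$. Capacity dimension is a small scale counterpart
in which the diameters must be linear in $r$. By a theorem of Buyalo
\cite{buyalo}, the capacity dimension of the boundary of a visual hyperbolic
space controls the asymptotic dimension of the space.

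The boundary of $\CC$ is the space $\EL$ of ending laminations, by work of
Klarreich \cite{Kla}. Gabai \cite{gabai} bounded its covering dimension, and
Bestvina and Bromberg \cite{BB} showed that the same numbers bound its
capacity dimension in a visual metric. We give a new proof of their theorem.

\begin{main}[Bestvina--Bromberg]
Put $N=4g+p-4$ when $p>0$ and $N=4g-5$ when $p=0$. Then $\capdim\EL\leq N$.
\end{main}

\begin{cor}\label{asdim}
$\asdim\CC\leq N+1$.
\end{cor}

The quadratic bound of Behrstock, Hagen and Sisto \cite{BHS} for mapping
class groups depends on this result.

The proof in \cite{BB} subdivides the space of measured laminations by
splitting train tracks. It has to show that all the resulting cells come
from tracks, and it controls the distance between cells by a shortening
argument. Bestvina, Bromberg and Rasmussen \cite{BBR} later recovered
Corollary \ref{asdim} from a tower of hyperbolic graphs with quasi-tree
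fibers, introduced by Hamenst\"adt. Their proof also rests on a detailed
study of splitting sequences. (For the closed surface of genus two and the
twice punctured torus the train track count is actually $N-1$, see
\cite[Proposition 2.3]{BBR}. We do not address this refinement of the Main
Theorem.)

Our method is to work only with closed curves and to count intersection
points. We quote two theorems about the geometry of $\CC$: hyperbolicity, and
Bowditch's description of geodesics by intersection numbers (Theorem
\ref{bowditch}). Klarreich's theorem serves only to name the boundary, and
Buyalo's only to deduce Corollary \ref{asdim}.

Here is a sketch. Fix a base curve $\alpha$. A lift of a curve $x$ to the
universal cover crosses a sequence of lifts of $\alpha$, and we call a finite
piece of this sequence a \emph{word}. Each word occurs in $x$ with some
\emph{frequency}. Given $R$, we attach to each curve far from $\alpha$ a
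bound on word length and $N+1$ disjoint windows of small frequencies. We then
prove three facts.
\begin{itemize}
\item (Lemma \ref{common}) Two curves that share a long word have large
Gromov product.
\item (Proposition \ref{persist}) Suppose the Gromov product of $x$ and $y$
exceeds $R$ by a definite amount. When we pass from $x$ to $y$, the frequency
of a word cannot jump from above a window to below it.
\item (Proposition \ref{gap}) For every $x$, one of the windows contains no
frequency.
\end{itemize}
We color $x$ by its empty window. We label it by the first word that lies
above this window and is long enough for the first fact to apply. Nearby
curves of the same color then have the same label, and this gives the cover.

The number $N$ enters in the third fact. At most $4g-4+2p$ components of
$\Sigma-(\alpha\cup x)$ fail to be quadrilaterals. A word of small frequency
gives a short path between two of them, and every occupied window merges two
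clusters of such components. Each cluster stays in a disk with at most one
puncture, so at least $\max\{p,1\}$ clusters remain. Hence there are at most
$N$ mergers.

Several of the ingredients are borrowed. The count just described corresponds
to the count of dimensions of filling train tracks in \cite{gabai,BB}. The
short curves of Section \ref{s:short}, and their relation to Gromov products,
are due to Bowditch \cite{bow}. We derive what we need about them by surgery
in the manner of \cite{HPW,PS}. The principle that word frequencies in systems
of low complexity take few values is Boshernitzan's \cite{bosh}. The clusters
are modelled on the complexes of short saddle connections of Kerckhoff, Masur
and Smillie \cite{KMS}, and our treatment of periodic words is a version of
the Fine--Wilf lemma \cite{FW}.

\medskip
{\bf Plan of the paper.} Section \ref{s:short} converts distance from
$\alpha$ into a scale of lengths. Section \ref{s:words} proves the three facts
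above, and Section \ref{s:cover} builds the cover. The appendix contains a
standard lemma about graphs in surfaces.

\section{Short curves}\label{s:short}

\subsection{Notation and background}

Put $\kappa=-\chi(\Sigma)=2g-2+p$, so that
$$N=2\kappa-\max\{p,1\}.$$
Fix a complete hyperbolic structure $\Sigma=\mathbb H^2/G$ of finite area. A
\emph{loop} is a closed geodesic, and a \emph{curve} is a simple loop. A
\emph{disk} is a closed disk in $\Sigma$ with at most one puncture. Let
$i(\cdot,\cdot)$ be the geometric intersection number and $d$ the distance in
the 1-skeleton of $\CC$. We use the elementary fact that $d(x,y)$ is bounded
in terms of $i(x,y)$.

Fix a curve $\alpha$, and write
$$(x|y)=\tfrac12\bigl(d(\alpha,x)+d(\alpha,y)-d(x,y)\bigr).$$
By \cite{MM} this product extends to $\CC\cup\partial\CC$, and there is
$\delta$ such that
\begin{equation}\label{hyp}
(x|z)\geq\min\{(x|y),(y|z)\}-\delta
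\end{equation}
for any three points.

\begin{thm}[{Bowditch \cite[Section 4 and Proposition 6.2]{bow}}]
\label{bowditch}
For every $Q$ there is $Q'=Q'(Q,\Sigma)$ with the following property. If
$x,y,c$ are curves with $i(x,y)>0$ and $i(c,x)\,i(c,y)\leq Q\,i(x,y)$, then
$c$ is within $Q'$ of any geodesic $[x,y]$ in $\CC$.
\end{thm}

For a curve $x$ that crosses $\alpha$, put $n_x=i(\alpha,x)$, and let
$\bar x=x/n_x$ be the curve $x$ with weight $1/n_x$. For a curve $y$ and a
compact geodesic arc $\sigma$, let $y(\sigma)$ be the number of transverse
crossings of $y$ with $\sigma$, endpoints included. We extend $i$ and
$y(\sigma)$ linearly to finite positive combinations $\mu$ of curves. The
curves in $\mu$ need not be disjoint.

\subsection{Closing up segments}

A \emph{segment} of $x$ is a subarc $u$ with both endpoints on $\alpha$. Its
\emph{length} is $|u|=\alpha(u)\geq2$.

Suppose $u$ crosses $\alpha$ in the same direction at its two ends, and let
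$J\subset\alpha$ be an arc joining the ends. The closed path $uJ$ is
represented by an element of $G$ that moves a half-plane, bounded by a lift of
$\alpha$, strictly into itself. Distinct lifts of $\alpha$ have no common
endpoint, so this element is hyperbolic. Thus $uJ$ is homotopic to a loop
$\gamma$, and for all $\mu$
\begin{equation}\label{close}
i(\gamma,\mu)\leq\mu(u)+\mu(J).
\end{equation}
The loop need not be simple. However, by Corollary \ref{simple} in the
appendix, every loop can be replaced by a curve at the cost of doubling its
intersection numbers.

\begin{lemma}\label{pigeon}
Let $u$ be a segment of length $t$ and let $\mu$ be a positive combination of
curves. There is a curve $c$ with
$$i(c,\alpha)\leq 2t,\qquad i(c,\mu)\leq 2\mu(u)+8\,i(\alpha,\mu)/t.$$
\end{lemma}

\begin{proof}
If $t=2$, take $c=\alpha$. Otherwise $u$ crosses $\alpha$ in the same
direction at $h\geq t/2>1$ points. These cut $\alpha$ into $h$ closed arcs $J$
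with $\sum\mu(J)\leq2i(\alpha,\mu)$, so one of them has
$\mu(J)\leq4i(\alpha,\mu)/t$. Close up the part of $u$ between the ends of
this arc, and apply \eqref{close} and Corollary \ref{simple}.
\end{proof}

\begin{definition}
A loop $\gamma$ is \emph{$B$-short for $(x,t)$} if
$$i(\gamma,\alpha)\leq Bt\quad\text{and}\quad i(\gamma,\bar x)\leq B/t.$$
It is \emph{short} if it is $A$-short, where $A=400\kappa$.
\end{definition}

\begin{lemma}\label{short}
Let $x,y$ be curves crossing $\alpha$, and let $2\leq t\leq n_x$ be an
integer.
\begin{enumerate}[(a)]
\item If $i(\bar x,\bar y)\leq1/t^2$, for instance if $y=x$, then some curve
is $18$-short for both $(x,t)$ and $(y,t)$.
\item The distance between two curves that are $B$-short for $(x,t)$ is
bounded in terms of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $n_x$ segments of $x$ of length $t$, and no point is in more than
$t$ of them. So for any $\mu$ one of them has $\mu(u)\leq t\,i(\bar x,\mu)$,
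and Lemma \ref{pigeon} gives a curve $c$ with $i(c,\alpha)\leq2t$ and
$$i(c,\mu)\leq 2t\,i(\bar x,\mu)+8\,i(\alpha,\mu)/t.$$
For (a) take $\mu=\bar x+\bar y$. For (b) let $\mu$ be the sum of the two
curves. Then $c$ meets each of them at most $20B$ times.
\end{proof}

\subsection{Depth}

For an integer $2\leq t\leq n_x$, the \emph{depth} $\dep_x(t)$ is the least
distance from $\alpha$ to a curve that is $18$-short for $(x,t)$.

\begin{prop}\label{depth}
There is $D=D(\Sigma)$ such that the following hold for curves $x,y$ crossing
$\alpha$, whenever the depths mentioned are defined.
\begin{enumerate}[(1)]
\item If a loop is short for $(x,t)$ and $(y,s)$, then
$|\dep_x(t)-\dep_y(s)|\leq D$.
\item $\dep_x(2)=0$, $\dep_x(t+1)\leq\dep_x(t)+D$, and
$\dep_x(n_x)\geq d(\alpha,x)-D$.
\item If a loop is short for $(x,t)$ and $(y,t)$, then
$(x|y)\geq\dep_x(t)-D$.
\item If $i(\bar x,\bar y)>1/t^2$, then
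$(x|y)\leq\max_{2\leq t'\leq t}\dep_x(t')+D$.
\end{enumerate}
\end{prop}

\begin{proof}
Below, ``close'' means within a constant depending only on $\Sigma$. If a
curve $c$ is $2A$-short for $(x,t)$, then $d(\alpha,c)$ is close to
$\dep_x(t)$ by Lemma \ref{short}(b), and $c$ is close to $[\alpha,x]$ by
Theorem \ref{bowditch}. Together with Corollary \ref{simple}, this proves (1)
and (3).

For (2), note that $\alpha$ is $18$-short for $(x,2)$, that a curve which is
$18$-short for $(x,t)$ is short for $(x,t+1)$, and that $x$ is short for
$(x,n_x)$.

We prove (4). If $i(\bar x,\bar y)>1/4$, put $t'=2$ and $c=\alpha$. Otherwise
let $t'$ be the largest integer with $i(\bar x,\bar y)\leq1/t'^2$, and let $c$
be $18$-short for $(x,t')$ and $(y,t')$. Then $2\leq t'<t$ and
$i(\bar x,\bar y)>1/(2t')^2$. In both cases
$$i(c,x)\,i(c,y)\leq36^2\,i(x,y),$$
so $c$ is close to $[x,y]$. Now use that $(x|y)\leq d(\alpha,[x,y])$ and that
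$d(\alpha,c)$ is close to $\dep_x(t')$.
\end{proof}

\subsection{Scales}\label{s:scales}

Put $K=2D+\delta+1$ and $M=(2N+4)K$. These depend only on $\Sigma$. Now fix
$R\geq0$. Call a curve $x$ \emph{far} if $d(\alpha,x)\geq R+M$. For
$0\leq k\leq2N+2$ and $x$ far, put
$$r_k=R+(k+1)K,\qquad t_k(x)=\min\{t:\dep_x(t)\geq r_k\}.$$
By Proposition \ref{depth}(2) these numbers exist, they satisfy
$2<t_0(x)\leq\dots\leq t_{2N+2}(x)\leq n_x$, and
$$r_k\leq\dep_x(t_k(x))\leq r_k+D.$$

\begin{lemma}\label{scales}
Let $x,y$ be far curves, possibly equal, and let $0\leq k\leq2N+1$. Put
$t=t_k(x)$ and $s=t_{k+1}(y)$.
\begin{enumerate}[(S1)]
\item No loop is short for both $(x,t)$ and $(y,s)$.
\item $t_{k+1}(x)\geq20\kappa\,t_k(x)$.
\item If $(x|y)\geq R+M$, then $i(\bar x,\bar y)\leq1/s^2$ and $t\leq s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two depths in (S1) differ by at least $K-D>D$, so Proposition
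\ref{depth}(1) applies. If (S2) failed, a curve that is $18$-short for
$(x,t_k(x))$ would be short for $(x,t_{k+1}(x))$, contrary to (S1).

In (S3) we have $(x|y)>r_{k+1}+2D$. So the first inequality follows from
Proposition \ref{depth}(4) with the roles of $x$ and $y$ exchanged. Lemma
\ref{short}(a) now gives a curve that is short for $(x,s)$ and $(y,s)$. If
$s<t$, then $\dep_x(s)<r_k$ while $\dep_y(s)\geq r_k+K$. This contradicts
Proposition \ref{depth}(1).
\end{proof}

\section{Words}\label{s:words}

\subsection{Bands and frequencies}

A \emph{wall} is a lift of $\alpha$ to $\mathbb H^2$. Only the identity of $G$
preserves each of two distinct walls. A \emph{word} of length
$|w|=\ell\geq2$ is a sequence $w=(W_1,\dots,W_\ell)$ of walls that some
geodesic crosses consecutively. The inner walls of $w$ are exactly the walls
that separate $W_1$ from $W_\ell$. So any geodesic that meets $W_1$ and
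$W_\ell$ crosses the walls of $w$ consecutively.

\begin{definition}
Let $x$ be a curve crossing $\alpha$. The \emph{band} of $w$ in $x$ is the set
of lifts of $x$ that cross all the walls of $w$. Its cardinality is
$\nu_x(w)$, and the \emph{frequency} of $w$ is $f_x(w)=\nu_x(w)/n_x$. We say
that $x$ \emph{contains} $w$ if $\nu_x(w)>0$.
\end{definition}

Lifts of $x$ are disjoint. So the band is ordered from left to right, and a
lift that crosses $W_1$ between two members of the band is itself a member.

The part of a member from $W_1$ to $W_\ell$ projects to a directed path in
$x$, called an \emph{occurrence} of $w$. An occurrence is determined by its
initial point and its direction. Distinct members give distinct occurrences,
since an element of $G$ identifying them would preserve every wall of $w$.

Say that $\phi\in G$ \emph{shifts $w$ by $q\geq1$} if $\phi W_j=W_{j+q}$ for
$1\leq j\leq\ell-q$.

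\begin{lemma}\label{shift}
If $f_x(w)>2/b$ with $b>0$, then some element of $G$ shifts $w$ by an integer
$q$ with $1\leq q<b$.
\end{lemma}

\begin{proof}
More than $n_x/b$ occurrences point the same way along $x$. So some occurrence
is followed by the next one after $q<b$ crossings with $\alpha$. Lift these
two to a single lift of $x$, and take the element of $G$ carrying the first to
the walls of the second.
\end{proof}

Now let $x$ be far. Then $\alpha$ and $x$ fill, so the components of
$\Sigma-(\alpha\cup x)$ are polygons with at most one puncture, with sides
alternately on $\alpha$ and on $x$. We call them \emph{regions}. A region is
\emph{special} unless it is an unpunctured quadrilateral.

Give a region $\Omega$ with $m$ corners the index $m/4-\chi(\Omega)$. By
Euler's formula the indices add up to $\kappa$. Unpunctured quadrilaterals
have index $0$. There are no unpunctured bigons, so a special region has index
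$\iota\geq1/2$, and it has at most $4\iota+4\leq12\iota$ corners. Therefore
\emph{there are at most $2\kappa$ special regions, and together they have at
most $6\kappa$ sides on $\alpha$}.

\begin{lemma}\label{frequent}
For every $\ell\geq2$, a far curve $x$ contains a word of length $\ell$ with
frequency at least $1/(6\kappa\ell)$.
\end{lemma}

\begin{proof}
Choose a side of $\alpha$. From each of the $n_x$ arcs of $\alpha-x$, set off
to that side and pass through quadrilaterals, always leaving by the opposite
side. Call the arc \emph{bad} if a special region is entered before $\ell-1$
quadrilaterals have been crossed. A bad arc can be recovered from the side
through which the special region is entered and the number of quadrilaterals
crossed. So there are at most $6\kappa\ell$ bad arcs.

Hence there are at least $n_x/(6\kappa\ell)$ consecutive points of
$x\cap\alpha$ along $\alpha$ with no bad arc between them. Lift them to
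consecutive points on a wall. The lifts of $x$ through these points go on to
cross the same $\ell-1$ further walls.
\end{proof}

\subsection{Common words}

\begin{lemma}\label{common}
Suppose the curves $x$ and $y$ both contain a word $w$ of length $3t$, where
$2\leq t\leq n_x$. Then some loop is short for both $(x,t)$ and $(y,t)$.
Consequently $(x|y)\geq\dep_x(t)-D$.
\end{lemma}

\begin{proof}
The last assertion follows from the first by Proposition \ref{depth}(3). Let
$w^-$ and $w^+$ be the first and last thirds of $w=(W_1,\dots,W_{3t})$.

{\it Case 1.} Both $f_y(w^-)$ and $f_y(w^+)$ are at most $16/t$. Choose lifts
$\tilde x$ and $\tilde y$ that cross $w$. Let $\tilde u$ be the part of
$\tilde x$ from $W_{t+1}$ to $W_{2t}$, and let $u$ be its image in $x$.

The lines $\tilde x,\tilde y,W_1,W_{3t}$ enclose a quadrilateral or two
triangles, unless $\tilde x=\tilde y$. A lift of $y$ other than $\tilde y$
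that crosses $\tilde u$ enters this figure. It cannot meet $\tilde y$, or meet
$\tilde x$ again, so it leaves through $W_1$ or $W_{3t}$. Thus every lift of
$y$ that crosses $\tilde u$ is in the band of $w^-$ or of $w^+$, and
$\bar y(u)\leq32/t$. Lemma \ref{pigeon} with $\mu=\bar x+\bar y$ gives a curve
that is $80$-short for $(x,t)$ and $(y,t)$.

{\it Case 2.} One of $w^\pm$, say $v=(V_1,\dots,V_t)$, has $f_y(v)>16/t$. By
Lemma \ref{shift} some $\gamma\in G$ shifts $v$ by $q<t/8$. For $j\leq t-q$ it
moves the half-plane beyond $V_j$ strictly into itself. So $\gamma$ is
hyperbolic and its axis crosses $v$. After passing to a root, which only
decreases $q$, we may assume that $\gamma$ is primitive. The corresponding
loop has $i(\gamma,\alpha)=q\leq t$.

Put $k=\lfloor t/(2q)\rfloor$, so that $3t/8<kq\leq t/2$, and let
$v'=(V_{kq+1},\dots,V_t)$. Then $|v'|\geq t/2>2q+2$. Suppose $\phi$ shifts
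$v'$ by less than $q$. Then $\phi\gamma$ and $\gamma\phi$ agree on the first
two walls of $v'$, so they are equal. Hence $\phi$ is a power of $\gamma$,
which is impossible because powers of $\gamma$ shift by multiples of $q$. By
Lemma \ref{shift} it follows that $f_z(v')\leq2/q$ for $z\in\{x,y\}$.

Let $\tilde z$ be a lift of $z$ that crosses $v$. Both $\tilde z$ and
$\gamma^k\tilde z$ are in the band of $v'$. So $\gamma^k$ is represented by a
path that runs along $V_t$ from the first lift to the second, and then along
the second. This gives $k\,i(\gamma,z)=i(\gamma^k,z)\leq\nu_z(v')$. Therefore
$i(\gamma,\bar z)\leq2/(kq)<6/t$, and $\gamma$ is short for $(x,t)$ and
$(y,t)$.
\end{proof}

\subsection{Frequencies in nearby curves}

\begin{prop}\label{persist}
Let $x,y$ be far curves with $(x|y)\geq R+M$. Let $|w|\leq3t_0(x)$ and
$1\leq k\leq2N+1$. If $f_x(w)\geq1/t_k(x)$, then $f_y(w)\geq1/t_{k+1}(y)$.
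\end{prop}

\begin{proof}
Write $w=(W_1,\dots,W_\ell)$, $n=n_x$, $t=t_k(x)$ and $s=t_{k+1}(y)$. By (S3)
we have $t\leq s$ and $i(\bar x,\bar y)\leq1/s^2$. By (S2) we have
$n\geq20t$.

Take $\lceil n/t\rceil$ consecutive members of the band of $w$ in $x$. They
span an arc of $W_1$, which projects to an embedded arc $J_0\subset\alpha$
with $\bar x(J_0)\leq2/t$. Orient $x$ so that $h\geq n/(2t)$ of the
corresponding occurrences point forward. The initial points of these $h$
occurrences cut $x$ into segments $u_1,\dots,u_h$, indexed cyclically. Closing
up $u_j$ along $J_0$ gives a loop $\gamma_j$ with
$$i(\gamma_j,\alpha)\leq|u_j|,\qquad i(\gamma_j,\bar x)\leq2/t\leq2/t_1(x).$$
If $|u_j|\leq3t_0(x)$, then $\gamma_j$ is short for both $(x,t_0(x))$ and
$(x,t_1(x))$, contrary to (S1). So each $u_j$ contains the whole occurrence of
$w$ that starts at its initial point.

No point of $x$ is in more than two of the segments, so
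$$\sum_{j=1}^h\bigl(|u_j|+s^2\,\bar y(u_j)\bigr)
\leq2n+2s^2n\,i(\bar x,\bar y)\leq4n.$$
Some two cyclically consecutive terms therefore add up to at most
$8n/h\leq16t$. For the corresponding $j$ we get
$$|u_j|\leq16t,\qquad \bar y(u_j)+\bar y(u_{j+1})\leq16t/s^2\leq16/s.$$

Let $J\subset J_0$ be the arc joining the initial points of $u_j$ and
$u_{j+1}$. Its lift to $W_1$ is one side of a quadrilateral. The opposite side
is on $W_\ell$, and the other two sides are lifts of the occurrences of $w$ in
$u_j$ and $u_{j+1}$. A lift of $y$ that crosses the first side either crosses
one of these last two sides or belongs to the band of $w$ in $y$. Thus
$\bar y(J)\leq f_y(w)+16/s$, and by \eqref{close}
$$i(\gamma_j,\bar y)\leq f_y(w)+32/s.$$
The loop $\gamma_j$ is short for $(x,t)$, so by (S1) it is not short for
$(y,s)$. Since $i(\gamma_j,\alpha)\leq16s$, this means that
$i(\gamma_j,\bar y)>A/s$. Hence $f_y(w)>(A-32)/s\geq1/s$.
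\end{proof}

\subsection{A merging argument}

\begin{prop}\label{gap}
Let $x$ be far, and write $t_k=t_k(x)$. There is $j\in\{0,\dots,N\}$ such that
no word $w$ with $|w|\leq3t_0$ satisfies
$$1/t_{2j+2}\leq f_x(w)<1/t_{2j+1}.$$
\end{prop}

\begin{proof}
Suppose that there is such a word $w_j$ for every $j=0,\dots,N$, and put
$\nu_j=\nu_x(w_j)>0$. By (S2) we have $\nu_j>20\nu_{j+1}$ for $j<N$. Hence
\begin{equation}\label{decay}
\nu_j>2\sum_{l>j}\nu_l\quad\text{for all $j$},\qquad\text{and}\qquad
\sum_l\nu_l<2n_x/t_1.
\end{equation}
Mark one point in each special region.

{\it Step 1. Each word gives a path.} Let $w_j=(W_1,\dots,W_\ell)$. Between
$W_1$ and $W_\ell$, the leftmost member of the band of $w_j$ has $\ell-1$
lifted regions along its left side. If they were all quadrilaterals, their far
sides would join up into a further member of the band. So one of them is a
lift of a special region. The same is true on the right of the rightmost
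member.

Join lifted marked points in these two regions by the following path. It
follows the left side of the band back towards $W_1$, crosses the band
alongside $W_1$, and then follows the right side. Let $e_j$ be its image in
$\Sigma$. Then $e_j$ crosses $\alpha$ at most $2\ell\leq6t_0$ times, and it
crosses $x$ exactly $\nu_j$ times. Every member of the band separates the ends
of the lifted path. So every path homotopic to $e_j$ rel endpoints crosses $x$
at least $\nu_j$ times.

{\it Step 2. The paths lie in disks.} In each punctured region, draw a circle
around the puncture through the marked point. Let $\Gamma_{N+1}$ be the union
of these circles and the marked points. Put the paths in general position, and
define graphs $\Gamma_j=\Gamma_{j+1}\cup e_j$ for $j=N,\dots,0$.

Suppose a curve $c$ is homotopic to an edge path that runs over each edge of
$\Gamma_0$ at most twice. Then
$$i(c,\alpha)\leq12(N+1)t_0\leq24\kappa t_0,\qquad i(c,\bar x)\leq4/t_1.$$
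So $c$ is short for both $(x,t_0)$ and $(x,t_1)$, and (S1) rules this out.

Choose thin regular neighborhoods $U_j$ of the graphs $\Gamma_j$, with
$U_{j+1}$ in the interior of $U_j$. By Lemma \ref{graph}, each component of
$U_j$ lies in a disk bounded by one of its boundary circles. Let $\Delta_j$ be
the union of these disks. Two disks with disjoint boundaries are nested or
disjoint, for otherwise they would cover $\Sigma$ and make it a sphere with at
most two punctures. It follows that $\Delta_j$ is a disjoint union of disks,
that $\partial\Delta_j\subset\partial U_j$, and that
$\Delta_{j+1}\subset\Delta_j$. Each $\Delta_j$ contains all the marked points
and all the punctures, and each of its components contains a marked point.

{\it Step 3. Each path merges two disks.} Let $\Delta$ be the component of
$\Delta_j$ that contains $e_j$. Suppose that it contains only one component
$\Delta'$ of $\Delta_{j+1}$. Then $\Delta'$ contains the ends of $e_j$, and
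also the puncture of $\Delta$ if there is one. So $e_j$ is homotopic rel
endpoints into $\Delta'$.

The curve $x$ crosses $\partial U_{j+1}$ in $2\sum_{l>j}\nu_l$ points, so it
meets $\Delta'$ in at most $\sum_{l>j}\nu_l$ disjoint arcs. Any path in
$\Delta'$ can be homotoped rel endpoints to cross each of these arcs at most
twice. Indeed, go directly to the complementary piece that contains the
puncture, wind around the puncture as needed, and go directly to the other
endpoint. If there is no puncture, go there at once. Step 1 now gives
$\nu_j\leq2\sum_{l>j}\nu_l$, which contradicts \eqref{decay}.

Thus $\Delta_j$ has fewer components than $\Delta_{j+1}$, for each
$j=0,\dots,N$. Since $\Delta_{N+1}$ has at most $2\kappa$ components,
$\Delta_0$ has at most
$$2\kappa-(N+1)=\max\{p,1\}-1.$$
This is impossible, because $\Delta_0$ is nonempty and the $p$ punctures lie
in distinct components of it.
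\end{proof}

\section{Capacity dimension of $\EL$}\label{s:cover}

\subsection{Visual metrics and capacity dimension}

We identify $\EL$ with $\partial\CC$ by \cite{Kla}, and give it a visual
metric $\rho$. This means that, for some $a>1$ and $c_1,c_2>0$,
$$c_1a^{-(\xi|\eta)}\leq\rho(\xi,\eta)\leq c_2a^{-(\xi|\eta)}.$$
A change of basepoint affects only $c_1$ and $c_2$, so nothing is lost by
using $\alpha$.

For a metric space $Z$, the inequality $\capdim Z\leq N$ has the following
meaning \cite{buyalo}. There is a constant $C$ such that, for every small
$s>0$, we can cover $Z$ by sets of diameter at most $Cs$ so that no open ball
of radius $s$ meets more than $N+1$ of them.

\subsection{The cover}

We first partition the curves. Recall that $M$ does not depend on $R$.

\begin{thm}\label{partition}
For every $R\geq0$, the curves $x$ with $d(\alpha,x)\geq R+M$ can be divided
into classes, each having one of $N+1$ colors, so that
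\begin{enumerate}[(i)]
\item $(x|y)\geq R$ if $x$ and $y$ are in the same class, and
\item $(x|y)<R+M$ if they are in different classes of the same color.
\end{enumerate}
\end{thm}

\begin{proof}
Call a word \emph{deep} if any two curves that contain it have Gromov product
at least $R$. Let $x$ be far. By Lemma \ref{frequent} and (S2), it contains a
word $w$ with
\begin{equation}\label{candidate}
|w|=3t_0(x),\qquad f_x(w)\geq\frac1{18\kappa\,t_0(x)}\geq\frac1{t_1(x)}.
\end{equation}
By Lemma \ref{common}, every curve $y$ that contains $w$ has
$(x|y)\geq r_0-D\geq R+\delta$. So $w$ is deep, by \eqref{hyp}.

There are countably many words. Well-order them so that shorter words come
first. The \emph{color} of $x$ is the least $j$ provided by Proposition
\ref{gap}. The \emph{label} of $x$ is the first deep word $w_x$ with
$$f_x(w_x)\geq1/t_{2j+1}(x).$$
By \eqref{candidate} the label exists, and $|w_x|\leq3t_0(x)$. A class
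consists of all the far curves with a given color and label. Since labels are
deep, (i) holds.

For (ii), suppose that $x$ and $y$ both have color $j$ and that
$(x|y)\geq R+M$. We may assume that $w_x$ does not come after $w_y$. Then
$|w_x|\leq|w_y|\leq3t_0(y)$. Proposition \ref{persist} gives
$f_y(w_x)\geq1/t_{2j+2}(y)$. Since $y$ has color $j$, this improves to
$f_y(w_x)\geq1/t_{2j+1}(y)$. But $w_y$ is the first deep word with this
property, so $w_x=w_y$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Given a small $s>0$, define $R\geq0$ by $2s=c_1a^{-R-M-2\delta}$. For each
$\xi\in\EL$ choose a far curve $x_\xi$ with $(x_\xi|\xi)\geq R+M+2\delta$.
Give $\xi$ the class and the color of $x_\xi$ from Theorem \ref{partition}.

Apply \eqref{hyp} twice. If $\xi$ and $\eta$ are in the same class, we get
$(\xi|\eta)\geq R-2\delta$. If they are in different classes of the same
color, we get $(\xi|\eta)<R+M+2\delta$. So each class has diameter at most
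$Cs$, where $C=2(c_2/c_1)a^{M+4\delta}$, and different classes of the same
color are at least $2s$ apart. An open ball of radius $s$ therefore meets at
most one class of each of the $N+1$ colors.
\end{proof}

\begin{proof}[Proof of Corollary \ref{asdim}]
Buyalo's theorem \cite{buyalo} states that $\asdim X\leq\capdim\partial X+1$
for a geodesic hyperbolic space $X$ that is \emph{visual}, meaning that every
point lies on a uniform quasi-geodesic ray from the basepoint. The space $\CC$
is visual, because the mapping class group acts on it coboundedly and it
contains a bi-infinite quasi-geodesic, namely an orbit of a pseudo-Anosov
\cite{MM}.
\end{proof}

\appendix
\section{Graphs and disks}

As before, a disk may contain one puncture.

\begin{lemma}\label{graph}
Let $\Gamma\subset\Sigma$ be a finite connected graph with regular
neighborhood $U$. Then either some curve is homotopic to an edge path that
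runs over each edge of $\Gamma$ at most twice, or some component of
$\partial U$ bounds a disk containing $U$.
\end{lemma}

\begin{proof}
Assume that the first alternative fails. Then every boundary circle of a
regular neighborhood of a subgraph bounds a disk.

Build $\Gamma$ from a vertex by adding one edge at a time, keeping it
connected. We check that the second alternative holds at each stage. Let
$\Delta$ be the disk for the current subgraph. There is nothing to prove if
the next edge lies in $\Delta$ or ends at a new vertex. Otherwise, adding a
neighborhood of the edge to $\Delta$ produces an annulus with at most one
puncture. Its two boundary circles lie on the new regular neighborhood, so
both bound disks. One of these disks contains the annulus, for otherwise
$\Sigma$ would be a sphere with at most three punctures.
\end{proof}

\begin{cor}\label{simple}
For every loop $\gamma$ there is a curve $c$ such that
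$i(c,y)\leq2\,i(\gamma,y)$ for all curves $y$.
\end{cor}

\begin{proof}
This is clear if $\gamma$ is a power of a curve. Otherwise $\gamma$ is
transverse to every curve $y$ and, being geodesic, crosses it $i(\gamma,y)$
times. Its image is a graph that lies in no disk, so the first alternative of
Lemma \ref{graph} provides $c$.
\end{proof}

\end{document}
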